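\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathbb X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\vv}{\mathbf v}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\ff}{\mathbf f}
\newcommand{\rem}{\mathbf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\varsigma}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

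\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Well-Posedness and Blow-Up for a Model from Mixture Theory]{Critical Well-Posedness and Finite-Time Blow-Up for a Diffuse Interface Model for Two-Phase Flows from Mixture Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lifespan of strong solutions to the two-velocity diffuse interface model of ten Eikelder, van der Zee and Schillinger on the torus. Abels, Garcke and Wittmann proved local well-posedness for volume fractions in $H^2$. We extend this to $B^s_{2,1}$, with $s>1$ in two dimensions and $s\ge\frac32$ in three, and we prove global existence near strict minimizers of the free energy. In two dimensions, a solution can break down only by approaching a pure phase. In three dimensions, the global version of the theorem is false. For arbitrary densities, potential and friction, we construct smooth, uniformly positive viscosities for which smooth data lead to blow-up in finite time, away from the pure phases. These data can be arbitrarily small at every regularity $s<\frac32$, so the exponent $\frac32$ is optimal.
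\end{abstract}

\maketitle

\section{Introduction}

Diffuse interface models describe two immiscible fluids by letting them overlap in a thin layer. Most of these models assign a single velocity to the mixture. The model of ten Eikelder, van der Zee and Schillinger \cite{EZS} instead keeps one momentum balance for each constituent, and thus accounts for the inertia of their relative motion.

Its analysis was begun by Abels, Garcke and Wittmann \cite{AGW}, who constructed strong solutions for short times. Two questions then arise: how rough may the data be, and can the solutions be continued for all times? In this paper we find the optimal regularity exponent in three dimensions, and we show that the answer to the second question is negative there.

\medskip
\noindent\textbf{The model.}
We work on $\T^d=\R^d/2\pi\mathbb Z^d$, $d\in\{2,3\}$. The unknowns are the velocities $\vv_1,\vv_2$, the pressure $p$, and the volume fractions $\varphi_1=\varphi$, $\varphi_2=1-\varphi$. With the signs $\sg_1=1$, $\sg_2=-1$, the system considered in \cite{AGW} is
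\begin{equation}\label{sys}
\begin{gathered}
\bar\rho_j\varphi_j(\partial_t\vv_j+\vv_j\cdot\nabla\vv_j)-\Div\mathbf S_j+\varphi_j\nabla(p+\sg_j\mu)=\sg_j\cR(\varphi)(\vv_2-\vv_1),\quad j=1,2,\\
\partial_t\varphi+\Div(\varphi_1\vv_1)=0,\qquad \Div(\varphi_1\vv_1+\varphi_2\vv_2)=0,
\end{gathered}
\end{equation}
where
\[
\mu=F'(\varphi)-\Delta\varphi,\qquad \mathbf S_j=2\nu_j(\varphi)\mathrm D\vv_j+\lambda_j(\varphi)\Div\vv_j\,\mathbf I.
\]
Here $\bar\rho_j>0$ are the specific densities, $\nu_j,\lambda_j$ the viscosities, $F$ the potential, $\cR$ the friction coefficient, and $\mathrm D$ the symmetric gradient. The energies are
\[
E_{\rm free}=\int_{\T^d}2F(\varphi)+|\nabla\varphi|^2,\qquad E_{\rm tot}=E_{\rm free}+\sum_j\int_{\T^d}\tfrac12\bar\rho_j\varphi_j|\vv_j|^2 .
\]

\medskip
\noindent\textbf{Main results.}
Theorem 1.1 of \cite{AGW} assumes that $F\in C^3(\R)$, that $\nu_j,\lambda_j\in C^2_{\rm b}(\R)$ are uniformly positive, and that $\cR$ is locally Lipschitz. For data $\vv_{j,0}\in H^1$, $\varphi_0\in H^2$ satisfying
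\begin{equation}\label{adm}
0<\varphi_0<1,\qquad \Div\big(\varphi_0\vv_{1,0}+(1-\varphi_0)\vv_{2,0}\big)=0,
\end{equation}
it provides a unique solution on some interval $I=(0,T)$, with
\begin{equation}\label{reg}
\begin{gathered}
\vv_j\in L^2(I;H^2)\cap H^1(I;L^2),\qquad p\in L^2(I;H^1_{(0)}),\\
\varphi\in L^2(I;H^3)\cap H^1(I;H^1)\cap H^2(I;H^{-1}).
\end{gathered}
\end{equation}

Our first theorem contains this result. A nonempty compact set $\mathcal M\subset B^s_{2,1}(\T^d)$ of functions with values in $(0,1)$ is called \emph{strictly minimizing} if the mean value and $E_{\rm free}$ are constant on $\mathcal M$, and $E_{\rm free}$ is strictly larger at all other functions with that mean in a neighbourhood of $\mathcal M$. Examples are a constant $\bar\varphi$ with $F''(\bar\varphi)>-1$, and the set of translates of a local minimizer that is strict modulo translations.

\begin{theorem}\label{thm1}
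Assume \ref{A1}--\ref{A3} below, and let $1<s<2$, $s\ge\frac d2$. Let $\vv_{j,0}\in B^{s-1}_{2,1}(\T^d)^d$ and $\varphi_0\in B^s_{2,1}(\T^d)$ satisfy \eqref{adm}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item System \eqref{sys} has a unique maximal solution, in the sense of Definition~\ref{def}, on an interval $[0,T_*)$. It is continuous with values in the space of the data, on which it depends locally Lipschitz continuously. It satisfies \eqref{reg} on $I=(t_0,T)$ whenever $0<t_0<T<T_*$. If $\vv_{j,0}\in H^1$ and $\varphi_0\in H^2$, then $t_0=0$ is allowed.
\item If $T_*<\infty$, then either $\inf_{[0,T_*)\times\T^d}\min\{\varphi,1-\varphi\}=0$, or
\[
d=3\quad\text{and}\quad\int_{T_*/2}^{T_*}\norm{(\vv_1,\vv_2,\nabla\varphi)}_{L^6}^4\,\mathrm dt=\infty .
\]
\item Let $\cR\ge0$ and let $\mathcal M$ be strictly minimizing. For every $\delta>0$ there is $\delta'>0$ with the following property. If
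\[
\dist_{B^s_{2,1}}(\varphi(t),\mathcal M)+\sum_j\norm{\vv_j(t)}_{B^{s-1}_{2,1}}
\]
is at most $\delta'$ at $t=0$, then $T_*=\infty$, and this quantity is at most $\delta$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

Since $H^{s'}\subset B^s_{2,1}$ for $s'>s$, all data in $H^{s'-1}\times H^{s'}$ with $s'>\frac d2$ are covered. The second theorem shows that $T_*<\infty$ does occur under the hypotheses of \cite{AGW}.

\begin{theorem}\label{thm2}
Let $d=3$. Let $\bar\rho_1,\bar\rho_2>0$, $F\in C^3(\R)$, a locally Lipschitz function $\cR$, and $\bar\varphi\in(0,1)$ be arbitrary. Put $\bar\varphi_1=\bar\varphi$, $\bar\varphi_2=1-\bar\varphi$, and let $\nu_1,\nu_2,\lambda_2$ be positive constants with
\begin{equation}\label{visc}
\frac{2\nu_1}{\bar\varphi_1^2}+\frac{2\nu_2+\lambda_2}{\bar\varphi_2^2}\le\sqrt{\frac{\alpha}{120}},\qquad \alpha:=\frac{\bar\rho_1}{\bar\varphi_1}+\frac{\bar\rho_2}{\bar\varphi_2}.
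\end{equation}
Then there is a positive function $\lambda_1\in C^\infty(\R)$, constant outside a compact set, with the following property. For all $s\in(1,\frac32)$ and $\delta>0$ there are $C^\infty$ data satisfying \eqref{adm}, with $\varphi_0$ of mean $\bar\varphi$, such that
\[
\norm{\varphi_0-\bar\varphi}_{H^s}+\sum_j\norm{\vv_{j,0}}_{H^{s-1}}<\delta\qquad\text{and}\qquad T_*<\delta .
\]
The volume fraction stays in a compact subset of $(0,1)$, and for $t$ close to $T_*$ and $j=1,2$,
\[
c\,(T_*-t)^{-1/4}\le\norm{\vv_j(t)}_{L^6}\le\norm{(\vv_1,\vv_2,\nabla\varphi)(t)}_{L^6}\le C\,(T_*-t)^{-1/4}.
\]
\end{theorem}

\begin{remark}
Take the coefficients of Theorem~\ref{thm2} with $\cR\ge0$ and $F''(\bar\varphi)>-1$, and let $1<s<2$. Then all sufficiently small $B^{s-1}_{2,1}\times B^s_{2,1}$ perturbations of the rest state $\bar\varphi$ lead to global solutions \emph{if and only if} $s\ge\frac32$. In particular, closeness in the energy norm does not prevent blow-up. Moreover, the exponent $4$ in Theorem~\ref{thm1}~(ii) cannot be lowered.
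\end{remark}

\begin{remark}
The function $\lambda_1$ is constructed together with the solution, and it varies strongly on a short interval. We do not decide whether blow-up occurs for constant viscosities. In that case, if $\bar\rho_1=\bar\rho_2$ and $\nu_1/\bar\varphi_1=\nu_2/\bar\varphi_2$, the solutions with $\varphi\equiv\bar\varphi$ and $\vv_1=\vv_2$ are those of the incompressible Navier--Stokes equations. In two dimensions, we leave open the endpoint $s=1$ and the question whether a pure phase can be reached in finite time.
\end{remark}

\medskip
\noindent\textbf{Background.}
The classical models with one mean velocity include those of Lowengrub \& Truskinovsky \cite{LT} and of Abels, Garcke \& Gr\"un \cite{AGG}. For the latter, Garcke, Lv \& Wu \cite{GLW} proved Lyapunov stability of local energy minimizers by combining the energy identity with a \L{}ojasiewicz--Simon inequality. For \eqref{sys}, we know of no analytical work other than \cite{AGW}.

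As observed in \cite{AGW}, the system is related to the Navier--Stokes--Korteweg equations. For these, well-posedness in critical Besov spaces is due to Danchin \& Desjardins \cite{DD}; see Xu \& Chi \cite{XC} for a compressible two-fluid analogue. Our use of time weights to reach the critical exponent follows an idea developed by Pr\"uss, Simonett \& Wilke \cite{PSW}. Testing the momentum balance with the density gradient, as we do in two dimensions, goes back to Bresch, Desjardins \& Lin \cite{BDL}.

For Korteweg fluids with special density-dependent coefficients, Huang, Meng \& Zhang \cite{HMZ} obtained global solutions for large data. Gu \& Huang \cite{GH} constructed implosions in a regime of negative bulk viscosity. Their solutions, like those of Merle, Rapha\"el, Rodnianski \& Szeftel \cite{MRRS} and Cao-Labora et al.\ \cite{CGSS} for the compressible Navier--Stokes equations, follow an Euler profile, and the density becomes unbounded. In Theorem~\ref{thm2} the densities remain bounded, and inertia, viscosity and capillarity are of the same order.

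We borrow two ideas for the construction. The first is to prescribe a self-similar solution and solve for the coefficient, as in the counterexamples for parabolic systems by Star\'a \& John \cite{SJ} and Mooney \cite{Moo}. The second is to eliminate finitely many unstable modes by a topological argument, as in \cite{MRRS,CGSS}.

\medskip
\noindent\textbf{Proof strategy and analytical challenges.}
We use the volume fluxes $\mm_j=\varphi_j\vv_j$ as unknowns. Both constraints then become linear, and the pressure and capillary terms acquire constant coefficients. This gives a direct energy estimate for variable coefficients, on which both theorems rest. Summing it over dyadic time intervals leads to Theorem~\ref{thm1}.

For Theorem~\ref{thm2}, the guide is the damped plate structure found in \cite{AGW}. For radial flows of small amplitude, $\varphi$ formally solves
\[
\alpha\,\partial_t^2\varphi-\Delta\big(b(\varphi)\partial_t\varphi\big)+2\Delta^2\varphi=0,
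\]
where $b$ is a combination of the viscosities. The first difficulty is to find a self-similar profile for which $b$ turns out to be positive and smooth. We give an explicit polynomial one, which yields an exact singular solution of the principal part of \eqref{sys} on $\R^3$. The second difficulty is to transfer it to the torus, in the presence of a nonlocal pressure and of the terms with $F$ and $\cR$. For this we show that the rescaled linearized flow has only finitely many unstable directions.

\medskip
\noindent\textbf{Outline.}
Section~\ref{s2} contains the assumptions and the flux formulation. In Section~\ref{s3} we deduce both theorems from five propositions. Those on the linear system are proved in Section~\ref{s4}, and the nonlinear estimate in Section~\ref{s5}. The self-similar solution is constructed in Section~\ref{s6} and transferred to the torus in Section~\ref{s7}.

\section{Preliminaries}\label{s2}

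\subsection{Notation}
We write $\norm\cdot$ for the spatial $L^2$ norm, $H^1_{(0)}$ for the mean-free functions in $H^1$, and $B_K$ for the ball of radius $K$ about the origin. The letter $\cK$ always denotes a compact subinterval of $(0,1)$.

For a triple $z=(\varphi,\mm_1,\mm_2)$ we set $\mm=(\mm_1,\mm_2)$ and $U=(\nabla\varphi,\mm_1,\mm_2)$. For $k=0,1,2$, let
\[
\cH^k=\{z\in H^{k+1}\times H^k\times H^k:\ \Div(\mm_1+\mm_2)=0\},
\]
with norm $\norm\cdot_k$. The space $\B$ is defined in the same way with $B^s_{2,1}\times B^{s-1}_{2,1}\times B^{s-1}_{2,1}$, where $s$ is as in Theorem~\ref{thm1}. We call $z\in\B$ \emph{admissible} if $0<\varphi<1$. Parabolic rescaling of a triple is denoted by
\[
(\Sigma_\ell z)(x)=\big(\varphi(\ell x),\ \ell\,\mm_1(\ell x),\ \ell\,\mm_2(\ell x)\big).
\]

\subsection{General Assumptions}
The following conditions are weaker than those of \cite{AGW}. They allow logarithmic potentials and viscosities that degenerate in the pure phases.
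\begin{enumerate}[label=\textup{(\textbf{A\arabic*})}]
\item\label{A1} $F\in C^3((0,1))$.
\item\label{A2} $\nu_j,\lambda_j\in C^2((0,1))$, with $\nu_j>0$ and $\lambda_j\ge0$.
\item\label{A3} $\cR$ is locally Lipschitz on $(0,1)$.
\end{enumerate}

\subsection{Preliminary Results}\leavevmode

\medskip
\noindent\textbf{Interpolation.}
The constraint in $\cH^k$ is enforced by a Fourier projection, so $\B=(\cH^0,\cH^1)_{s-1,1}$; see \cite{BL}. The embedding $\cH^1\subset\B$ is dense and compact, and
\begin{equation}\label{int}
\norm\varphi_{C^0}\le C\norm z_\B\le C\norm z_0^{2-s}\norm z_1^{s-1}.
\end{equation}
The Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\norm U_{L^6}\le C\norm z_0^{1-d/3}\norm z_1^{d/3},\qquad\norm{\nabla U}_{L^3}\le C\norm z_1^{1-d/6}\norm z_2^{d/6}.
\end{equation}

\medskip
\noindent\textbf{The flux formulation.}
Let $0<\varphi<1$ and $\mm_j=\varphi_j\vv_j$. The last two equations of \eqref{sys} become
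\begin{equation}\label{con}
\partial_t\varphi+\Div\mm_1=0,\qquad\Div(\mm_1+\mm_2)=0 .
\end{equation}
As functions of $\varphi$, put $a_j=\bar\rho_j/\varphi_j$, $b_j=\nu_j/\varphi_j^2$ and $c_j=(\nu_j+\lambda_j)/\varphi_j^2$. For a function $\psi$ with values in $(0,1)$, define
\[
\cL_\psi(z,p)_j=a_j(\psi)\partial_t\mm_j-b_j(\psi)\Delta\mm_j-c_j(\psi)\nabla\Div\mm_j+\nabla p-\sg_j\nabla\Delta\varphi,\qquad j=1,2 .
\]
Divide the $j$th momentum equation by $\varphi_j$ and use $\partial_t\vv_j=\varphi_j^{-1}\partial_t\mm_j+\varphi_j^{-2}\mm_j\Div\mm_j$. The result is
\begin{equation}\label{flux}
\cL_\varphi(z,p)=Q(z)+G(\varphi)U .
\end{equation}
Here $G$ is locally Lipschitz, and
\[
(G(\varphi)U)_j=\sg_j\big(\varphi_j^{-1}\cR(\varphi)(\mm_2/\varphi_2-\mm_1/\varphi_1)-F''(\varphi)\nabla\varphi\big).
\]
The components of $Q$ are finite sums of terms
\[
g(\varphi)\,U_i\,\partial_lU_k\qquad\text{and}\qquad g(\varphi)\,U_iU_kU_l .
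\]
The functions $g\in C^1((0,1))$ are built from powers of $\varphi_j^{-1}$ and from $\nu_j,\lambda_j,\nu_j',\lambda_j'$. They do not involve $F$ or $\cR$.

The change of variables preserves our function spaces. Indeed, $B^s_{2,1}\subset C^0\cap W^{1,q}$ with $q=3$ if $d=3$, and with some $q>2$ if $d=2$. Hence $\varphi_j^{\pm1}$ is a multiplier of $L^2$ and $H^1$, and so of $B^{s-1}_{2,1}$, with locally Lipschitz dependence on $\varphi$. Likewise, by the product rule, \eqref{reg} holds for $\vv_j$ if and only if it holds for $\mm_j$. The regularity $\varphi\in H^2(I;H^{-1})$ then follows from \eqref{con}.

\medskip
\noindent\textbf{The energy identity.}
Solutions with the regularity \eqref{reg} conserve the mean of $\varphi$. Testing \eqref{sys} with $\vv_j$ gives
\begin{equation}\label{en}
\ddt E_{\rm tot}+\sum_j\int\mathbf S_j:\mathrm D\vv_j+\int\cR(\varphi)|\vv_1-\vv_2|^2=0 .
\end{equation}

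\section{Proof of the Main Results}\label{s3}

\noindent\textbf{The spaces.}
For a bounded interval $I$, let $Z(I)$ consist of the pairs $(z,p)$ that satisfy \eqref{con} and
\[
z\in L^2(I;\cH^2)\cap H^1(I;\cH^0)\subset C(\bar I;\cH^1),\qquad p\in L^2(I;H^1_{(0)}).
\]
This is the class \eqref{reg}. We set
\[
\cD=\norm z_2^2+\norm{\partial_tz}_0^2+\norm{\nabla p}^2,\qquad\norm{(z,p)}_{Z(I)}^2=\sup_I\norm z_1^2+\int_I\cD\,\mathrm dt .
\]
Let $\beta=1-\frac s2\in(0,\frac12)$, and note that $\beta\le\frac14$ if $d=3$. Given $T>0$, put $t_k=2^{-k}T$ and $I_k=(t_{k+1},t_k)$. The Banach spaces $X_T$ and $Y_T$ are defined by the norms
\[
\norm{(z,p)}_{X_T}=\sum_{k\ge0}t_k^\beta\norm{(z,p)}_{Z(I_k)},\qquad\norm\ff_{Y_T}=\sum_{k\ge0}t_k^\beta\norm\ff_{L^2(I_k\times\T^d)} .
\]
Elements of $X_T$ are required to lie in $Z((t,T))$ for every $t>0$. We have $Z((0,T))\subset X_T$, and the $X_{T'}$ norm of a fixed element of $X_T$ tends to zero as $T'\to0$.

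For $t\in\bar I_k$, \eqref{int} gives $\norm{z(t)-z(t_{k+1})}_\B\le Ct_k^\beta\norm{(z,p)}_{Z(I_k)}$. Summing over $k$, we obtain $z\in C([0,T];\B)$ and
\begin{equation}\label{trace}
\sup_{[0,T]}\norm{z(t)-z(0)}_\B\le C\norm{(z,p)}_{X_T},
\end{equation}
with $C$ independent of $T$. For the initial data we use the seminorm
\[
\Lambda_T(z_0)=\sum_{k\ge0}t_k^\beta\inf_{z_0=z'+z''}\big(\norm{z'}_1+t_k^{-1/2}\norm{z''}_0\big).
\]
It is a tail of the $K$-method norm of $(\cH^0,\cH^1)_{s-1,1}$. Therefore
\begin{equation}\label{Lam}
\Lambda_T(z_0)\le C\norm{z_0}_\B,\qquad\lim_{T\to0}\Lambda_T(z_0)=0,\qquad\Lambda_T(z_0)\le CT^\beta\norm{z_0}_1 .
\end{equation}

\begin{definition}\label{def}
A \emph{solution} on $[0,T]$ is a pair $(z,p)\in X_T$ with $0<\varphi<1$ that satisfies \eqref{flux} and attains the initial data. A solution on $[0,T_*)$ is a solution on $[0,T]$ for every $T<T_*$.
\end{definition}

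\noindent\textbf{The fixed-point problem.}
For a smooth function $\psi=\psi(x)$, equation \eqref{flux} is equivalent to
\[
\cL_\psi(z,p)=\cF(z):=(\cL_\psi-\cL_\varphi)(z,0)+Q(z)+G(\varphi)U .
\]
The following three propositions are proved in Sections~\ref{s4} and~\ref{s5}.

\begin{proposition}[Energy estimate]\label{p:en}
Let $\psi\in L^2(I;H^3)\cap H^1(I;H^1)$ take values in $\cK$. There is a quadratic form $\cE=\cE_{\psi(t)}(z)$, equivalent to $\norm z_1^2$, such that all $(z,p)\in Z(I)$ satisfy
\begin{equation}\label{basic}
\ddt\cE+c\,\cD\le C\Big(\norm{\cL_\psi(z,p)}^2+\cE+\int\big(|\nabla\psi|^2+|\partial_t\psi|\big)|\nabla\mm|^2\Big).
\end{equation}
The constants depend on $\psi$ only through $\cK$.
\end{proposition}

\begin{proposition}[Invertibility of $\cL_\psi$]\label{p:lin}
Let $\psi\in C^\infty(\T^d;\cK)$ and $T\le(1+\norm{\nabla\psi}_{L^\infty}^2)^{-1}$. For $\ff\in Y_T$ and $z_0\in\B$ there is a unique $(z,p)\in X_T$ with $\cL_\psi(z,p)=\ff$ and $z(0)=z_0$. With $C_0=C_0(\cK)$, it satisfies
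\[
\norm{(z,p)}_{X_T}\le C_0\big(\norm\ff_{Y_T}+\Lambda_T(z_0)\big).
\]
\end{proposition}

\begin{proposition}[Local Lipschitz continuity of $\cF$]\label{p:lip}
Let $T,R\le1$. Let $(z,p),(z',p')\in X_T$ have norm at most $R$ and initial values of norm at most $M$ in $\B$. Let $\varphi,\varphi',\psi$ take values in $\cK$. With $C_1=C_1(\cK,M)$ and $\vartheta=C_1\big(\norm{\varphi(0)-\psi}_{L^\infty}+R^{2/3}+T^{1/2}\big)$, we have
\begin{align*}
\norm{\cF(z)}_{Y_T}&\le\vartheta\norm{(z,p)}_{X_T},\\
\norm{\cF(z)-\cF(z')}_{Y_T}&\le\vartheta\big(\norm{(z-z',p-p')}_{X_T}+\norm{z(0)-z'(0)}_\B\big).
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Existence and uniqueness.}
Fix an admissible $z^\circ$ and an interval $\cK$ whose interior contains the range of $\varphi^\circ$, and let $M=\norm{z^\circ}_\B+1$. We choose successively a small $R$, a smooth $\psi$ close to $\varphi^\circ$, a small $T$, and a small neighbourhood of $z^\circ$ in $\B$. By \eqref{trace} and \eqref{Lam}, this can be done so that for all $z_0$ in the neighbourhood
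\[
2C_0\Lambda_T(z_0)\le R,\qquad 2C_0\vartheta\le1,
\]
and so that $\varphi$ takes values in $\cK$ whenever $z(0)=z_0$ and $\norm{(z,p)}_{X_T}\le R$.

By Propositions~\ref{p:lin} and~\ref{p:lip}, the map $\cL_\psi^{-1}\circ\cF$ is a contraction of the nonempty closed set
\[
\{(z,p)\in X_T:\ z(0)=z_0,\ \norm{(z,p)}_{X_T}\le2C_0\Lambda_T(z_0)\}.
\]
The same estimates show that the fixed point is a Lipschitz function of $z_0$ with values in $X_T$. Any solution has $X_{T'}$ norm below $R$ for small $T'$. Hence two solutions with the same data agree near $t=0$, and by continuation everywhere. This defines the maximal solution.

A covering argument gives the following uniform version. For every compact set $\mathcal C\subset\B$ of admissible states there are $r_1>0$, an arbitrarily small $T_1>0$, and $C\ge1$ with this property: if $z_0\in\mathcal C$ and $\norm{z_0'-z_0}_\B\le r_1$, then both solutions exist on $[0,T_1]$, and
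\begin{equation}\label{unif}
\sup_{[0,T_1]}\norm{z-z'}_\B+\norm{z(T_1)-z'(T_1)}_1\le C\norm{z_0-z_0'}_\B .
\end{equation}
Iterating along a trajectory gives locally Lipschitz dependence on the data on compact subintervals of $[0,T_*)$. At positive times this also holds with values in $\cH^1$.

\smallskip
\emph{A differential inequality.}
Consider a solution with values of $\varphi$ in $\cK$, at positive times, and apply \eqref{basic} with $\psi=\varphi$. Since $|\partial_t\varphi|\le C|\nabla U|$, the right-hand side is at most
\[
C\Big(\cE+\int|U|^2|\nabla U|^2+|U|^6+|\nabla U|^3\Big).
\]
Integration by parts and the Gagliardo--Nirenberg inequalities give, for $d=2,3$,
\begin{gather*}
\int|\nabla U|^3\le C\big\||U||\nabla U|\big\|\,\cD^{1/2},\qquad\big\||U||\nabla U|\big\|^2\le C\norm U_{L^{2d}}^2\,\cE^{1/2}\cD^{1/2},\\
\norm U_{L^6}^6\le C\norm U_{L^{2d}}^4\,\cE .
\end{gather*}
By Young's inequality,
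\begin{equation}\label{serrin}
\ddt\cE+\frac c2\cD\le C\big(1+\norm U_{L^{2d}}^4\big)\cE .
\end{equation}

If $z_0\in\cH^1$, the construction above and \eqref{Lam} give $\norm{(z,p)}_{X_T}\le CT^\beta$ for all small $T$. Hence $\norm{z(t)}_1$ is bounded near $t=0$, and \eqref{serrin} shows that $(z,p)\in Z((0,T))$. This completes the proof of (i).

\smallskip
\emph{Ad (ii).}
Suppose that $T_*<\infty$ and that $\varphi$ stays in some $\cK$. If $U\in L^4(T_*/2,T_*;L^{2d})$, then \eqref{serrin} bounds $z$ in $\cH^1$ up to $T_*$. The trajectory then lies in a compact set of admissible states, and \eqref{unif} extends it beyond $T_*$, a contradiction. This settles $d=3$. For $d=2$ we show that the integrability of $U$ is automatic.

Write $\vv=(\vv_1,\vv_2)$. By \eqref{en} and the inequalities of Korn and Gronwall, $\vv,\nabla\varphi\in L^\infty_tL^2$ and $\nabla\vv\in L^2_tL^2$ up to $T_*$. Ladyzhenskaya's inequality gives $\vv\in L^4_tL^4$.

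Now test the $j$th momentum equation with $\sg_j\varphi_j^{-1}\nabla\varphi$ and add. The pressure cancels, and the terms with $\mu$ give $2\norm{\Delta\varphi}^2+2\int F''(\varphi)|\nabla\varphi|^2$. Moreover,
\[
\int\partial_t\vv_j\cdot\nabla\varphi=\ddt\int\vv_j\cdot\nabla\varphi-\int\Div\vv_j\,\Div(\varphi\vv_1).
\]
So the bounded function $Y=\sum_j\sg_j\bar\rho_j\int\vv_j\cdot\nabla\varphi$ satisfies
\[
Y'+2\norm{\Delta\varphi}^2\le C+C\int|\nabla\vv|\big(|\nabla\vv|+|\vv|^2+|\nabla\varphi|^2+|\nabla^2\varphi|\big).
\]
Since $\norm{\nabla\varphi}_{L^4}^2\le C\norm\varphi_{L^\infty}\norm{\Delta\varphi}\le C\norm{\Delta\varphi}$, we get
\[
Y'+\norm{\Delta\varphi}^2\le C\big(1+\norm{\nabla\vv}^2+\norm\vv_{L^4}^4\big).
\]
Thus $\Delta\varphi\in L^2_tL^2$ and $\nabla\varphi\in L^4_tL^4$, as required.

\smallskip
\emph{Ad (iii).}
Let $m_0$ and $E_0$ be the mean and the free energy on $\mathcal M$. Every element of $\mathcal M$ is a constrained local minimizer, so its chemical potential $\mu$ is constant. By elliptic regularity, $\mathcal C=\mathcal M\times\{0\}\times\{0\}$ consists of stationary solutions and is bounded in $\cH^1$.

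Let $r\le r_1$ be small. By \eqref{unif}, a solution that starts within distance $r$ of $\mathcal C$ stays within distance $Cr$ on $[0,T_1]$, and $\norm{z(T_1)}_1\le C'$. The set
\[
\{z:\ \norm z_1\le C',\ r\le\dist_\B(z,\mathcal C)\le Cr\}
\]
is compact in $\B$. Since $\mathcal M$ is strictly minimizing, the continuous function
\[
J(z)=(E_{\rm tot}(z)-E_0)_++\Big|\,|\T^d|^{-1}\!\int\varphi-m_0\Big|
\]
has a positive lower bound $J_0$ on this set. It vanishes on $\mathcal C$, and by \eqref{en} it does not increase along solutions. So if $z_0$ is close enough to $\mathcal C$, then $J(z(t))<J_0$ throughout. By induction, $\dist_\B(z(kT_1),\mathcal C)\le r$ for all $k\in\N$. The solution is therefore global and stays within distance $Cr$ of $\mathcal C$.
\end{proof}

\noindent\textbf{The singular solution.}
We now take $d=3$ and place the singularity at $(t,x)=(0,0)$. The next proposition is proved in Section~\ref{s6}.

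\begin{proposition}[Self-similar solution]\label{p:ss}
Under the assumptions of Theorem~\ref{thm2} there are a function $\lambda_1$ as stated there, a vector field $\Psi$ and a function $p_*$ with the following properties. Both $\Psi$ and $p_*$ are smooth on $((-\infty,0]\times\R^3)\setminus\{(0,0)\}$, and
\[
\Psi(\ell^2t,\ell x)=\ell\,\Psi(t,x),\quad p_*(\ell^2t,\ell x)=\ell^{-2}p_*(t,x),\quad\Psi(0,\cdot)=0,\quad\partial_t\Psi(-1,\cdot)\not\equiv0 .
\]
The first component $\varphi_*$ of
\[
z_*=(\bar\varphi+\Div\Psi,\,-\partial_t\Psi,\,\partial_t\Psi)
\]
takes values in a compact subset of $(0,1)$, and $\cL_{\varphi_*}(z_*,p_*)=Q(z_*)$ on $(-\infty,0)\times\R^3$.
\end{proposition}

Identify $\T^3$ with $[-\pi,\pi)^3$. Let $\chi\in C_c^\infty(B_2;[0,1])$ equal $1$ on $B_1$. For $0<r\le1$, set $\chi_r=\chi(\cdot/r)$ and
\[
z_a=\big(\bar\varphi+\Div(\chi_r\Psi),\,-\chi_r\partial_t\Psi,\,\chi_r\partial_t\Psi\big).
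\]
Let $p_a$ be $\chi_rp_*$ minus its mean. Then $z_a$ satisfies \eqref{con} exactly. With $\varrho=(|t|+|x|^2)^{1/2}$, homogeneity gives, for $-r^2\le t<0$,
\begin{equation}\label{za}
|\partial_t^i\nabla^l\varphi_a|\le C_{il}\,\varrho^{-2i-l},\qquad|\partial_t^i\nabla^l\mm_a|\le C_{il}\,\varrho^{-1-2i-l},
\end{equation}
with constants independent of $r$. Fix $\cK$ whose interior contains the closure of the range of $\varphi_*$; this closure contains $\bar\varphi$. Since $\Psi\cdot\nabla\chi_r\to0$ uniformly as $t\to0$, the values of $\varphi_a$ lie in a compact subset of the interior of $\cK$ for small $|t|$.

Let $\X_c$ be the space of triples $(\phi,\nn_1,\nn_2)\in C_c^\infty(\R^3)$ with $\int\phi=0$ and $\Div(\nn_1+\nn_2)=0$. The last proposition is proved in Section~\ref{s7}.

\begin{proposition}[Correction on the torus]\label{p:tor}
Fix $r\in(0,1]$. There are $\eta>0$, $C>0$ and a bounded subset of a finite-dimensional subspace of $\X_c$ with the following property. For every sufficiently small $\ell_0$, this subset contains an element $\zeta$ such that the solution of \eqref{flux} with
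\[
z(-\ell_0^2)=z_a(-\ell_0^2)+\ell_0^\eta\,\Sigma_{\ell_0}^{-1}\zeta
\]
exists on $[-\ell_0^2,0)$, has values of $\varphi$ in $\cK$, and satisfies $\norm{z(t)-z_a(t)}_1\le C|t|^{\eta/2-1/4}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take the solution of Proposition~\ref{p:tor}. By self-similarity and \eqref{za}, $\norm{\mm_{a,j}(t)}_{L^6}\ge c|t|^{-1/4}$ and $\norm{U_a(t)}_{L^6}\le C|t|^{-1/4}$ for small $|t|$. The correction is $O(|t|^{\eta/2-1/4})$ in $L^6$. After a shift in time, this gives the stated rates, and hence $T_*=\ell_0^2$.

The data are smooth, and $\varphi_0$ has mean $\bar\varphi$. If $\ell_0$ is small depending on $r$, then $\varphi_0-\bar\varphi$ and $\vv_{j,0}$ are supported in $B_{2r}$. By \eqref{za},
\[
|\nabla^l(\varphi_0-\bar\varphi)|\le C|x|^{-l}\quad(l\le2),\qquad|\nabla^l\vv_{j,0}|\le C|x|^{-1-l}\quad(l\le1),
\]
with $C$ independent of $r$. Let $q=3/(\frac72-s)\in(\frac65,\frac32)$. Sobolev's embedding yields
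\[
\norm{\varphi_0-\bar\varphi}_{H^s}+\norm{\vv_{j,0}}_{H^{s-1}}\le C\big(\norm{\varphi_0-\bar\varphi}_{W^{2,q}}+\norm{\vv_{j,0}}_{W^{1,q}}\big)\le C_s\,r^{3/2-s}.
\]
It remains to choose first $r$ and then $\ell_0$ small.
\end{proof}

\section{Existence and Uniqueness for the Linear System}\label{s4}

\begin{proof}[Proof of Proposition~\ref{p:en}]
Let $\ff=\cL_\psi(z,p)$. The following computations are justified by mollifying $z$ and $p$ in space, which preserves \eqref{con}. In both tests below the pressure drops out, because $\Div(\mm_1+\mm_2)=0$.

First we test the $j$th equation with $-\Delta\mm_j$ and add. By \eqref{con}, the capillary terms give
\[
\int\nabla\Delta\varphi\cdot\Delta(\mm_1-\mm_2)=2\int\nabla\Delta\varphi\cdot\nabla\Div\mm_1=\ddt\norm{\Delta\varphi}^2 .
\]
For the inertial terms, omitting the index $j$,
\[
-\int a\,\partial_t\mm\cdot\Delta\mm=\frac12\ddt\int a|\nabla\mm|^2-\frac12\int\partial_ta\,|\nabla\mm|^2+\int\partial_t\mm\cdot(\nabla a\cdot\nabla)\mm .
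\]
The field $\Delta\mm_j-\nabla\Div\mm_j$ is the divergence of an antisymmetric matrix that is bounded by $C|\nabla\mm_j|$. One integration by parts therefore shows that
\[
\int c_j(\psi)\nabla\Div\mm_j\cdot\Delta\mm_j\ge-C\int|\nabla\psi||\nabla\mm||\nabla^2\mm| .
\]
Altogether,
\begin{equation}\label{t1}
\begin{aligned}
&\ddt\Big(\frac12\sum_j\int a_j(\psi)|\nabla\mm_j|^2+\norm{\Delta\varphi}^2\Big)+c\norm{\nabla^2\mm}^2\\
&\qquad\le C\big(\norm\ff+\big\||\nabla\psi||\nabla\mm|\big\|\big)\cD^{1/2}+C\int|\partial_t\psi||\nabla\mm|^2 .
\end{aligned}
\end{equation}

Next we test with $\partial_t\mm_j$. Now the capillary terms give
\[
-\int\nabla\Delta\varphi\cdot\partial_t(\mm_1-\mm_2)=2\ddt\int\Delta\varphi\,\Div\mm_1-2\norm{\nabla\Div\mm_1}^2 ,
\]
so that
\begin{equation}\label{t2}
2\ddt\int\Delta\varphi\,\Div\mm_1+c\norm{\partial_t\mm}^2\le C\big(\norm{\nabla^2\mm}^2+\norm\ff^2\big).
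\end{equation}

Finally, the sum and the difference of the two equations bound $\nabla p$ and $\nabla\Delta\varphi$ pointwise by $C(|\partial_t\mm|+|\nabla^2\mm|+|\ff|)$. Together with $\partial_t\varphi=-\Div\mm_1$, this gives
\begin{equation}\label{t3}
\cD\le C\big(\norm{\partial_t\mm}^2+\norm{\nabla^2\mm}^2+\norm\ff^2+\norm z_1^2\big).
\end{equation}
For a small $\gamma=\gamma(\cK)>0$, the form
\[
\cE=\frac12\sum_j\int a_j(\psi)|\nabla\mm_j|^2+\norm{\Delta\varphi}^2+2\gamma\int\Delta\varphi\,\Div\mm_1+\norm z_0^2
\]
is equivalent to $\norm z_1^2$. Add \eqref{t1}, $\gamma$ times \eqref{t2}, and the inequality $\ddt\norm z_0^2\le2\norm z_0\cD^{1/2}$. Then \eqref{t3} and Young's inequality give \eqref{basic}.
\end{proof}

We also need an estimate of one order lower. Let $\psi$ be Lipschitz in $(t,x)$, with values in $\cK$, and let
\[
\cE^0=\frac12\sum_j\int a_j(\psi)|\mm_j|^2+\norm\varphi^2+\norm{\nabla\varphi}^2 .
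\]
We test with $\mm_j$ and use the identities $-\int\nabla\Delta\varphi\cdot(\mm_1-\mm_2)=\ddt\norm{\nabla\varphi}^2$ and $\ddt\norm\varphi^2=2\int\mm_1\cdot\nabla\varphi$. This gives
\begin{equation}\label{low}
\ddt\cE^0+c\norm{\nabla\mm}^2\le C\big(1+\norm{\nabla\psi}_{L^\infty}^2+\norm{\partial_t\psi}_{L^\infty}\big)\cE^0+\int\cL_\psi(z,p)\cdot\mm .
\end{equation}
The same computation is valid on $\R^3$, provided that $\nabla p\in L^2_tL^2$.

\begin{proof}[Proof of Proposition~\ref{p:lin}]
Suppose first that $z_0\in\cH^1$ and $\ff\in L^2((0,T)\times\T^d)$. By \eqref{basic}, \eqref{low} and the restriction on $T$, a solution in $Z((0,T))$ satisfies
\begin{align}
\norm{(z,p)}_{Z((0,T))}&\le C\big(\norm{z_0}_1+\norm\ff_{L^2((0,T)\times\T^d)}\big),\label{E1}\\
\norm{z(t)}_0&\le C\Big(\norm{z_0}_0+\int_0^t\norm\ff\Big),\label{E0}
\end{align}
with $C=C(\cK)$.

If $\psi$ is constant, each Fourier mode solves a linear system of ordinary differential equations, in which the pressure is determined by the condition $\partial_t\Div(\mm_1+\mm_2)=0$. By \eqref{E1}, the Fourier series converges to a solution. For general $\psi$, existence follows from the method of continuity along the segment that joins $\psi$ to its mean, since \eqref{E1} is uniform along this segment.

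Now multiply \eqref{basic} by $\tau^2$, where $\tau=t-t_{k+2}\in(0,t_k)$. Since $\tau(1+\norm{\nabla\psi}_{L^\infty}^2)\le1$ and $\cE\le C\norm z_0\cD^{1/2}$, we find
\[
\ddt(\tau^2\cE)+c\,\tau^2\cD\le C\tau^2\norm\ff^2+C\tau\cE\le\frac c2\tau^2\cD+C\big(\tau^2\norm\ff^2+\norm z_0^2\big).
\]
Let $f_k=\norm\ff_{L^2(I_k\times\T^d)}$. Integrating and using \eqref{E0}, we obtain
\[
\norm{(z,p)}_{Z(I_k)}\le C\,t_k^{-1/2}\Big(\norm{z_0}_0+\sum_{i\ge k}t_i^{1/2}f_i\Big).
\]
For a decomposition $z_0=z'+z''$, we apply this bound to the solution with data $(z'',\ff)$, and \eqref{E1} to the solution with data $(z',0)$. We then take the infimum, multiply by $t_k^\beta$ and sum over $k$. Because $\beta<\frac12$,
\[
\sum_kt_k^{\beta-1/2}\sum_{i\ge k}t_i^{1/2}f_i\le C\sum_it_i^\beta f_i ,
\]
and the asserted estimate follows. It extends to all $z_0\in\B$ and $\ff\in Y_T$ by density. Uniqueness in $X_T$ follows from \eqref{E0}, applied from a positive initial time that tends to zero.
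\end{proof}

\section{Local Lipschitz Continuity of $\cF$}\label{s5}

\begin{proof}[Proof of Proposition~\ref{p:lip}]
Let $\mathsf d=\norm{(z-z',p-p')}_{X_T}+\norm{z(0)-z'(0)}_\B$. By \eqref{trace},
\[
\norm{\varphi-\psi}_{L^\infty}\le\norm{\varphi(0)-\psi}_{L^\infty}+CR,\qquad\sup_t\norm{z-z'}_\B\le C\mathsf d .
\]
All coefficients are Lipschitz on $\cK$. In the term $(\cL_\psi-\cL_\varphi)(z,0)$, a difference of coefficients multiplies $\partial_t\mm$ or $\nabla^2\mm$. These derivatives are bounded in $Y_T$ by $C\norm{(z,p)}_{X_T}$, so this term satisfies both estimates. The same holds for $G(\varphi)U$, since $\norm U_{Y_T}\le CT^{1/2}\norm{(z,p)}_{X_T}$.

It remains to treat $Q$. For any element of $X_T$ put
\[
N_k(z)=t_k^\beta\norm{(z,p)}_{Z(I_k)},\qquad A_k(z)=\big(\sup_t\norm z_0\big)^{1-d/3}N_k(z)^{d/3}.
\]
By \eqref{GN} and H\"older's inequality in time,
\[
\sup_{I_k}\norm U_{L^6}\le Ct_k^{-\beta d/3}A_k(z),\qquad\norm{\nabla U}_{L^2(I_k;L^3)}\le Ct_k^{1/2-d/12-\beta}N_k(z).
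\]
Hence any three elements $z^1,z^2,z^3$ satisfy
\begin{align*}
t_k^\beta\big\||U^1||\nabla U^2|\big\|_{L^2(I_k\times\T^d)}&\le Ct_k^{1/2-d/12-\beta d/3}A_k(z^1)N_k(z^2),\\
t_k^\beta\big\||U^1||U^2||U^3|\big\|_{L^2(I_k\times\T^d)}&\le Ct_k^{1/2-(d-1)\beta}A_k(z^1)A_k(z^2)A_k(z^3).
\end{align*}
Both exponents of $t_k$ are nonnegative, since $\beta<\frac12$, and $\beta\le\frac14$ if $d=3$.

We have $A_k(z)\le CN_k(z)^{2/3}$, likewise for $z'$, and $A_k(z-z')\le C\mathsf d$. Summing over $k$ gives $\norm{Q(z)}_{Y_T}\le CR^{2/3}\norm{(z,p)}_{X_T}$. In $Q(z)-Q(z')$ we place the difference on one factor at a time, including the factor $g(\varphi)$. With $\bar N_k=N_k(z)+N_k(z')\le2$, this gives
\[
\norm{Q(z)-Q(z')}_{Y_T}\le C\sum_k\big(\mathsf d\,\bar N_k+\bar N_k^{2/3}N_k(z-z')\big)\le CR^{2/3}\mathsf d .\qedhere
\]
\end{proof}

\section{Construction of the Self-Similar Solution}\label{s6}

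\noindent\textbf{The profile.}
For $w\in[0,1]$ we define the polynomials
\begin{align*}
g&=w+10w^2-\tfrac{20}3w^3,\qquad h=g'=1+20w(1-w),\\
\Phi&=3g-2w(1-w)h=w-8w^2+60w^3-40w^4,\\
q&=(1-w)^2h=1+18w-59w^2+60w^3-20w^4,\\
L&=w^2\big(4w(1-w)\Phi''+(2-8w)\Phi'\big)=w^2\big(2-104w+1992w^2-5120w^3+3200w^4\big).
\end{align*}
Expanding both sides shows that
\begin{equation}\label{key}
30(q-1)-L=w(1-w)\,\Theta,
\end{equation}
where
\begin{align*}
\Theta&=540-1232w+672w^2-1920w^3+3200w^4\\
&=8(20w^2-6w-3)^2+4(336w^2-380w+117)\ \ge\ 38 .
\end{align*}
Furthermore, $\Phi'=1+4w+20w(1-w)(8w-1)$ and $w(1-8w)\le\frac1{32}$. Hence, on $[0,1]$,
\begin{equation}\label{pos}
\tfrac38\le\Phi'\le40,\qquad 2\Theta/\Phi'>1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:ss}]
For parameters $\eps,\gamma>0$, we set
\[
\theta=-\gamma t,\qquad w=\frac\theta{\theta+|x|^2},\qquad\Psi=\eps\,g(w)\,x .
\]
This field has the required smoothness and homogeneity, and it vanishes at $t=0$. We use the identities
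\[
x\cdot\nabla w=-2w(1-w),\qquad\partial_tw=-\frac\gamma\theta\,w(1-w),\qquad\frac1{|x|^2}=\frac w{\theta(1-w)} .
\]
Dropping the index $*$, they give
\[
\varphi=\bar\varphi+\eps\Phi(w),\qquad\Delta\varphi=\frac\eps\theta L(w),\qquad\vv_j=\frac{\mm_j}{\varphi_j}=\sg_j\gamma\eps\,\frac{q(w)}{\varphi_j}\,\frac x{|x|^2}.
\]
From now on we regard $\varphi_1,\varphi_2$ as functions of $w$. The same identities give
\[
\partial_t\vv_j+\vv_j\cdot\nabla\vv_j=\sg_j\frac{\gamma^2\eps}{2\theta}\nabla H_j(w),\qquad\Div\vv_j=\sg_j\frac{\gamma\eps}\theta D_j(w),
\]
where
\[
H_j=\frac q{\varphi_j}+\sg_j\eps\frac{w(1-w)^3h^2}{\varphi_j^2},\qquad D_j=\frac{w(1-w)\Phi'}{\varphi_j}\Big(1+2\sg_j\eps\frac{w(1-w)h}{\varphi_j}\Big).
\]

Since $\vv_j$ is a gradient and $\nu_j$ is constant, $\Div\mathbf S_j=\nabla(\kappa_j\Div\vv_j)$ with $\kappa_j=2\nu_j+\lambda_j$. Here $\kappa_2$ is a given constant, and we seek $\kappa_1$ as a function of $w$. The equation $\cL_\varphi(z,p)=Q(z)$ is the momentum balance with $F=\cR=0$. It now reads
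\begin{equation}\label{pr}
\nabla p=\sg_j\frac\eps\theta\Big[\frac\gamma{\varphi_j}(\kappa_jD_j)'-\frac{\gamma^2}2\bar\rho_jH_j'+L'\Big]\nabla w,\qquad j=1,2 .
\end{equation}
The two right-hand sides agree if the brackets add up to zero. This is the case if
\[
\gamma\kappa_1D_1=\mathcal I(w;\eps,\gamma):=\int_0^w\varphi_1\Big(\frac{\gamma^2}2\sum_j\bar\rho_jH_j'-2L'-\frac{\gamma\kappa_2}{\varphi_2}D_2'\Big)\,\mathrm dw' .
\]

The function $D_1$ has simple zeros at $w=0$ and $w=1$, so we need $\mathcal I(1;\eps,\gamma)=0$. The function $\mathcal I$ is smooth in all variables for $\eps$ near $0$, and
\[
\mathcal I(w;0,\gamma)=\bar\varphi_1\Big(\frac{\gamma^2\alpha}2(q-1)-2L-\frac{\gamma\kappa_2}{\bar\varphi_2^2}\,w(1-w)\Phi'\Big).
\]
As $q(1)=0$ and $L(1)=-30$, we have $\mathcal I(1;0,\gamma)=\bar\varphi_1(60-\gamma^2\alpha/2)$. This has a simple zero at $\gamma_0=\sqrt{120/\alpha}$. The implicit function theorem gives a smooth function $\gamma(\eps)$ with $\gamma(0)=\gamma_0$ and $\mathcal I(1;\eps,\gamma(\eps))=0$.

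With this choice, $\mathcal I/(w(1-w))$ is smooth in $(w,\eps)$ for $w\in[0,1]$ and small $|\eps|$. By \eqref{pos}, so is $\kappa_1:=\mathcal I/(\gamma D_1)$. At $\eps=0$, \eqref{key}, \eqref{pos} and \eqref{visc} give
\[
\kappa_1=\bar\varphi_1^2\Big(\frac{2\Theta}{\gamma_0\Phi'}-\frac{\kappa_2}{\bar\varphi_2^2}\Big)>\bar\varphi_1^2\Big(\frac1{\gamma_0}-\frac{\kappa_2}{\bar\varphi_2^2}\Big)\ge2\nu_1\qquad\text{on }[0,1].
\]

Fix $\eps>0$ so small that $\kappa_1>2\nu_1$ on $[0,1]$ and $\bar\varphi+13\eps<1$. The map $w\mapsto\bar\varphi+\eps\Phi(w)$ is a diffeomorphism from $[0,1]$ onto $[\bar\varphi,\bar\varphi+13\eps]$. Hence
\[
\lambda_1\big(\bar\varphi+\eps\Phi(w)\big):=\kappa_1(w)-2\nu_1
\]
defines a smooth positive function on this interval. We extend it to a smooth positive function on $\R$ that is constant outside a compact set.

Finally, \eqref{pr} is solved by $p_*=\theta^{-1}\Pi(w)$ with $\Pi\in C^\infty([0,1])$ and $\Pi(0)=0$. Since $w/\theta=(\theta+|x|^2)^{-1}$, the function $p_*$ is smooth up to $t=0$ away from $x=0$.
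\end{proof}

\section{Transfer of the Singularity to the Torus}\label{s7}

In this section we prove Proposition~\ref{p:tor}. The radius $r$ and the parameters of Section~\ref{s6} are fixed, and constants may depend on them. Throughout, $\ell=\sqrt{-t}$. We write a solution of \eqref{flux} as
\[
z=z_a+y,\qquad p=p_a+\tilde p,\qquad y=(\phi,\nn_1,\nn_2),\qquad V=(\nabla\phi,\nn_1,\nn_2).
\]
The size of $y$ at scale $\ell$ is measured by
\[
|y|_\ell^2=\ell\norm y_1^2+\phi(0)^2 .
\]

\subsection{Estimates for the Perturbation}

The perturbation satisfies \eqref{con} and
\begin{equation}\label{pert}
\cL_{\varphi_a}(y,\tilde p)=\mathcal B_ay+\rem,\qquad\mathcal B_ay:=Q'(z_a)y-\phi\,\partial_\psi\cL_\psi(z_a,0)\big|_{\psi=\varphi_a},
\end{equation}
where $\rem$ collects all remaining terms. The residual $\cL_{\varphi_a}(z_a,p_a)-Q(z_a)$ is supported in $\{r\le|x|\le2r\}$ and is bounded. The coefficients of $\cL$ and $Q$ are smooth. Set
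\[
\omega=\varrho^{-3}|\phi|+\varrho^{-2}|V|+\varrho^{-1}|\nabla V| .
\]
As long as $\varphi$ takes values in $\cK$, Taylor's formula and \eqref{za} give $|\mathcal B_ay|\le C\omega$ and
\begin{equation}\label{rem}
|\rem|\le C|\phi|\big(\omega+|\partial_t\nn|+|\nabla^2\nn|\big)+C\big(|V||\nabla V|+|V|^3+\varrho^{-1}|V|^2+|V|+\varrho^{-1}\big).
\end{equation}
The last two terms account for $G(\varphi)U$ and for the residual.

\begin{lemma}\label{l:step}
There are $K\ge1$ and $C_2$ with the following property. For every $N\in\N$ there are $\eps_N,C_N>0$ such that, if $t_0=-\ell_0^2$, $y(t_0)\in\cH^1$ and
\[
\eps_0:=\ell_0+|y(t_0)|_{\ell_0}+\norm{\phi(t_0)}_{L^\infty}\le\eps_N,
\]
then the solution exists on $I=[t_0,t_1]$, where $t_1=-\ell_1^2$ and $\ell_1=e^{-N}\ell_0$. There $\varphi$ takes values in $\cK$, and
\begin{gather}
\ell_0^{1/2}\norm{(y,\tilde p)}_{Z(I)}+\sup_I\norm{\phi(t)-\phi(t_0)}_{L^\infty}\le C_N\big(|y(t_0)|_{\ell_0}+\ell_0^{3/2}\big),\label{Sa}\\
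\ell_0^{1/2}\norm\rem_{L^2(I\times\T^3)}\le C_N\big(\eps_0^{1/2}|y(t_0)|_{\ell_0}+\ell_0^{3/2}\big),\label{Sb}\\
|y(t_1)|_{\ell_1}^2\le C_2\Big(e^{-N/2}|y(t_0)|_{\ell_0}^2+\int_0^Ne^{-(N-\sigma)/2}[y]_\sigma^2\,\mathrm d\sigma+\ell_0^3\Big)+\phi(t_1,0)^2 .\label{Sc}
\end{gather}
Here $[y]_\sigma=\norm{\Sigma_\ell\,y(-\ell^2)}_{L^2(B_K)}$ with $\ell=e^{-\sigma}\ell_0$.
\end{lemma}

\begin{proof}
Let $\cE$ and $\cD$ be the quantities of Proposition~\ref{p:en} for $(y,\tilde p)$, with $\psi=\varphi_a$. Put $\eps(t)=\ell+|y(t)|_\ell+\norm{\phi(t)}_{L^\infty}$. We work on an interval on which $\eps(t)$ is below a small constant that does not depend on $N$. In particular, $\varphi$ takes values in $\cK$ there.

\smallskip
\emph{The remainder.}
By \eqref{GN} and $\norm{\varrho^{-1}}_{L^6}^2\le C\ell^{-1}$,
\[
\big\||V||\nabla V|\big\|^2\le C\cE^{3/2}\cD^{1/2},\qquad\norm V_{L^6}^6\le C\cE^3,\qquad\big\|\varrho^{-1}|V|^2\big\|^2\le C\ell^{-1}\cE^2 .
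\]
Also $\norm{\varrho^{-1}}\le C$ and $\ell\cE\le C\eps^2$. So \eqref{rem} gives
\begin{equation}\label{rem2}
\norm\rem^2\le C\eps(t)\big(\norm\omega^2+\cD+\ell^{-2}\cE\big)+C .
\end{equation}

\smallskip
\emph{The linear terms.}
For every $\vartheta>0$ there are $K$ and $C_\vartheta$ such that, if $K\ell\le1$,
\begin{equation}\label{hardy}
\norm\omega^2\le\vartheta\big(\cD+\ell^{-2}\cE\big)+C_\vartheta\,\ell^{-3}\norm{\Sigma_\ell y}_{L^2(B_K)}^2 .
\end{equation}
To see this, we use Hardy's inequalities
\[
\big\||x|^{-2}(\phi-\phi(0))\big\|\le2\big\||x|^{-1}\nabla\phi\big\|,\qquad\big\||x|^{-1}V\big\|\le C\norm y_1 .
\]
They show that
\[
\int_{|x|>K\ell}\omega^2\le CK^{-2}\ell^{-2}\cE+C\ell^{-3}\phi(0)^2,
\]
and we fix $K$ large. By scaling, both $\ell^{-3}\phi(0)^2$ and $\int_{|x|\le K\ell}\omega^2$ are at most $C\ell^{-3}$ times the squared $H^2\times H^1\times H^1$ norm of $\Sigma_\ell y$ on $B_K$. By Ehrling's lemma, this squared norm is at most $\vartheta'\ell^3\cD+C_{\vartheta'}\norm{\Sigma_\ell y}^2_{L^2(B_K)}$ for any $\vartheta'>0$. This proves \eqref{hardy}.

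\smallskip
\emph{Conclusion.}
By \eqref{za}, the last term in \eqref{basic} is at most $C\norm\omega^2$. We insert \eqref{pert}, \eqref{rem2} and \eqref{hardy} into \eqref{basic}. Taking $\vartheta$ and the bound on $\eps(t)$ small, we arrive at
\begin{equation}\label{di}
\ddt\cE+\frac c2\cD\le\frac{\cE}{4\ell^2}+C\ell^{-3}\norm{\Sigma_\ell y}_{L^2(B_K)}^2+C .
\end{equation}
Let
\[
W(t)=\ell_0\Big(\sup_{[t_0,t]}\cE+\int_{t_0}^t\cD\Big)+\phi(t_0,0)^2 .
\]
Since $t-t_0\le\ell_0^2$, Agmon's inequality gives
\[
\norm{\phi(t)-\phi(t_0)}_{L^\infty}^2\le C\norm{\phi(t)-\phi(t_0)}_{H^1}\norm{\phi(t)-\phi(t_0)}_{H^2}\le CW(t).
\]
By the inequalities of Sobolev and Morrey, $\norm{\Sigma_\ell y}_{L^2(B_K)}^2\le C|y|_\ell^2\le CW$. Integrating \eqref{di} thus yields, for $t\le t_1$,
\[
W(t)\le C\big(|y(t_0)|_{\ell_0}^2+\ell_0^3\big)+C_N\,\ell_0^{-2}\int_{t_0}^tW .
\]
Gronwall's lemma gives the bound \eqref{Sa}, and in particular $\eps(t)\le C_N\eps_0$. If $\eps_N$ is small, a continuity argument and Theorem~\ref{thm1}~(ii) show that the solution exists, and that these bounds hold, on all of $I$.

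Estimate \eqref{Sb} follows from \eqref{rem2}, \eqref{hardy} and \eqref{Sa}. Finally, $\ddt(\ell^{1/2}\cE)=\ell^{1/2}\big(\ddt\cE-\cE/(4\ell^2)\big)$ and $\mathrm dt=2\ell^2\,\mathrm d\sigma$. So \eqref{di} implies
\[
\ell_1^{1/2}\cE(t_1)\le\ell_0^{1/2}\cE(t_0)+C\int_0^N(e^{-\sigma}\ell_0)^{-1/2}[y]_\sigma^2\,\mathrm d\sigma+C\ell_0^{5/2}.
\]
Multiplying by $\ell_1^{1/2}$ gives \eqref{Sc}.
\end{proof}

\subsection{The Linearized Flow on $\R^3$}

Let $\hat\X$ be the Hilbert space of triples $\zeta=(\phi,\nn_1,\nn_2)$ on $\R^3$ with $V\in L^6$ and finite norm
\[
\norm\zeta_\X^2=\phi(0)^2+\norm{\nabla V}^2 .
\]
Let $\X$ be the closed subspace on which $\Div(\nn_1+\nn_2)=0$.

The space $\X_c$ is dense in $\X$. For $\phi$ and $\nn_1$ this follows by cutting off, using Hardy's inequalities, and mollifying. For the solenoidal field $\nn_1+\nn_2$ it is classical; see \cite[Chapter~III]{Gal}. The condition $\int\phi=0$ is achieved by subtracting a widely spread bump, whose norm is arbitrarily small.

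Let $J=[-1,-e^{-2N}]$, and define $\mathcal B_*$ like $\mathcal B_a$, with $z_*$ in place of $z_a$. A \emph{linearized solution} on $J$ is a triple $\zeta$ that satisfies \eqref{con} and
\[
\cL_{\varphi_*}(\zeta,\tilde p)=\mathcal B_*\zeta\qquad\text{on }J\times\R^3
\]
for some $\tilde p$, with
\begin{equation}\label{class}
\zeta\in L^\infty(J;\X),\qquad\partial_t\phi,\ \partial_tV,\ \nabla^2V,\ \nabla\tilde p\in L^2(J\times\R^3).
\end{equation}

Such a solution is determined by $\zeta(-1)$. Indeed, if $\zeta(-1)=0$, then $\zeta\in H^1(J;\cH^0(\R^3))$ by \eqref{class}, so that \eqref{low} applies. The coefficients of $\mathcal B_*$ and their derivatives are bounded on $J\times\R^3$. Integrating by parts in the terms with $\nabla^2\phi$, we get $\int\mathcal B_*\zeta\cdot\nn\le C\norm\zeta_0(\norm\zeta_0+\norm{\nabla\nn})$. Gronwall's lemma gives $\zeta=0$.

\begin{lemma}\label{l:lim}
Fix $N$. Let $\ell_i\le\delta_i\to0$, and let $y_i$ be perturbations starting at time $-\ell_i^2$, with
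\[
A':=\limsup_i\delta_i^{-1}|y_i(-\ell_i^2)|_{\ell_i}<\infty,\qquad\norm{\phi_i(-\ell_i^2)}_{L^\infty}\to0 .
\]
Then a subsequence of $\zeta_i(t)=\delta_i^{-1}\Sigma_{\ell_i}y_i(\ell_i^2t)$ converges in $C(J;L^2_{\rm loc})$ to a linearized solution $\zeta$. The first components converge locally uniformly. The norms in \eqref{class} are at most $C_NA'$, and for $t\in J$,
\[
\norm{\Sigma_{\sqrt{-t}}\,\zeta(t)}_\X\le C\liminf_i\delta_i^{-1}|y_i(\ell_i^2t)|_{\ell_i\sqrt{-t}}
\]
along the subsequence, with $C$ independent of $N$.
\end{lemma}

\begin{proof}
By \eqref{Sa} and scaling, the norms of $\zeta_i$ in \eqref{class} and the $L^\infty_tL^6$ norms of $V_i$, taken over the cubes $\ell_i^{-1}[-\pi,\pi)^3$, are at most $C_NA'+o(1)$. The convergence follows from the theorems of Rellich and Arzel\`a--Ascoli, and the bounds from weak lower semicontinuity. After rescaling, $z_a$ coincides with $z_*$ on $B_{r/\ell_i}$. The rescaled remainder has $L^2$ norm $\delta_i^{-1}\ell_i^{1/2}\norm{\rem_i}_{L^2_tL^2}$, which tends to zero by \eqref{Sb}. Hence we may pass to the limit in \eqref{pert}.
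\end{proof}

Given $\zeta_0\in\X_c$, apply Lemma~\ref{l:lim} with $\delta_i=\ell_i$ and $y_i(-\ell_i^2)=\delta_i\Sigma_{\ell_i}^{-1}\zeta_0$. Here $A'\le C\norm{\zeta_0}_\X$, and we obtain a linearized solution with $\zeta(-1)=\zeta_0$. By density, such a solution exists for every $\zeta_0\in\X$. We define
\[
\cT(\sigma)\zeta_0=\Sigma_{e^{-\sigma}}\,\zeta(-e^{-2\sigma}),\qquad\sigma\ge0 .
\]
By uniqueness and the self-similarity of $z_*$, the operators $\cT(\sigma)$ form a semigroup on $\X$. It is bounded on bounded intervals of $\sigma$.

\begin{lemma}\label{l:spec}
There are $0<\eta_-<\eta_+<\frac14$ and a bounded projection $P$ of $\X$ onto a finite-dimensional subspace $\X_u$, commuting with $\cT(1)$, such that
\[
\norm{\cT(\sigma)(1-P)}_{\X\to\X}\le Ce^{-\eta_+\sigma},\qquad\norm{\cT(\sigma)\xi}_\X\le Ce^{\eta_-(N-\sigma)}\norm{\cT(N)\xi}_\X
\]
for all $N\in\N$, $0\le\sigma\le N$ and $\xi\in\X_u$.
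\end{lemma}

\begin{proof}
Pass to the limit in \eqref{Sc} for $\zeta_0\in\X_c$, and use density. This gives, for all $\zeta_0\in\X$,
\[
\norm{\cT(N)\zeta_0}_\X^2\le Ce^{-N/2}\norm{\zeta_0}_\X^2+C\Big(\int_0^N\norm{\cT(\sigma)\zeta_0}_{L^2(B_K)}^2\,\mathrm d\sigma+\phi(-e^{-2N},0)^2\Big),
\]
with $C$ independent of $N$. By \eqref{class} and Arzel\`a--Ascoli, the last bracket is the squared norm of the image of $\zeta_0$ under a compact operator. It is therefore at most $e^{-N/2}\norm{\zeta_0}_\X^2$ on a closed subspace of finite codimension. So $\cT(1)^N$ is within distance $Ce^{-N/4}$ of an operator of finite rank, and the essential spectral radius of $\cT(1)$ is at most $e^{-1/4}$.

Outside the closed disc of this radius, the spectrum of the complexification of $\cT(1)$ consists of isolated eigenvalues of finite algebraic multiplicity; see \cite[Section~IV.1]{EN}. Choose $\eta_\pm$ such that the annulus $e^{-\eta_+}\le|\lambda|\le e^{-\eta_-}$ contains no spectrum. Let $P$ be the Riesz projection for the part of the spectrum outside this annulus and the disc it encloses; it is a real operator. The estimates follow from the spectral radius formula for integer $\sigma$, and from the local boundedness of the semigroup for all $\sigma$.
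\end{proof}

\subsection{Choice of the Initial Data}

Fix $\eta\in(\eta_-,\eta_+)$. Since $\X_c$ is dense and $\X_u$ is finite-dimensional, $P\X_c=\X_u$. So there is a linear map $\iota\colon\X_u\to\X_c$ with $P\iota=\mathrm{id}$. Let $\mathcal O$ be the closed unit ball of $\X_u$.

We extend $P$ to $\hat\X$ by composing it with the orthogonal projection onto $\X$. For $y\in\cH^1(\T^3)$, we set
\[
P_\ell\,y=P\,\Sigma_\ell(\chi y),
\]
where $\chi y$ is extended by zero. We have $\norm{\Sigma_\ell(\chi y)}_\X\le C|y|_\ell$, and a bounded sequence in $\hat\X$ that converges in $L^2_{\rm loc}$ converges weakly. In the situation of Lemma~\ref{l:lim}, it follows that
\begin{equation}\label{Pconv}
\delta_i^{-1}P_{e^{-\sigma}\ell_i}\,y_i(-e^{-2\sigma}\ell_i^2)\to P\cT(\sigma)\zeta(-1),\qquad0\le\sigma\le N .
\end{equation}

\begin{lemma}\label{l:trap}
For every sufficiently large $A$ there are $N\in\N$ and $\eps_*>0$ with the following properties. The map $\mathcal A=e^{\eta N}\cT(N)|_{\X_u}$ is invertible, with $\norm{\mathcal A^{-1}}\le\frac12$. If
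\[
\ell\le\eps_*,\qquad|y(-\ell^2)|_\ell\le A\ell^\eta,\qquad\norm{\phi(-\ell^2)}_{L^\infty}\le\eps_*,
\]
then Lemma~\ref{l:step} applies with $\ell_0=\ell$. With $\ell'=e^{-N}\ell$, the vectors $\xi=\ell^{-\eta}P_\ell\,y(-\ell^2)$ and $\xi'=\ell'^{-\eta}P_{\ell'}\,y(-\ell'^2)$ satisfy:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\xi'-\mathcal A\xi\in\mathcal O$;
\item if $\xi'\in\mathcal O$, then $|y(-\ell'^2)|_{\ell'}\le A\ell'^\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:spec}, $\norm{\mathcal A^{-1}}\le Ce^{-(\eta-\eta_-)N}\le\frac12$ for large $N$. Fix $A$ and $N$, and suppose that no $\eps_*$ works. We apply Lemma~\ref{l:lim}, with $\delta_i=\ell_i^\eta$, to a sequence of counterexamples. The limit $\zeta_0=\zeta(-1)$ satisfies $\norm{\zeta_0}_\X\le CA$.

By \eqref{Pconv}, $\xi_i\to P\zeta_0$ and $\xi_i'\to\mathcal AP\zeta_0$. So (a) holds for large $i$, and it is (b) that fails. In particular $\xi_i'\in\mathcal O$, whence $\norm{\cT(N)P\zeta_0}_\X\le e^{-\eta N}$. Lemma~\ref{l:spec} now gives
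\[
\norm{\cT(\sigma)\zeta_0}_\X\le C\big(Ae^{-\eta_+\sigma}+e^{\eta_-(N-\sigma)-\eta N}\big),\qquad0\le\sigma\le N .
\]

Divide \eqref{Sc} by $\delta_i^2$ and let $i\to\infty$. The local terms converge to those of $\cT(\sigma)\zeta_0$, which are bounded by $C\norm{\cT(\sigma)\zeta_0}_\X^2$. Since $2\eta_\pm<\frac12$, the failure of (b) implies
\[
A^2e^{-2\eta N}\le C_3\big(A^2e^{-2\eta_+N}+e^{-2\eta N}\big),
\]
with $C_3$ independent of $A$ and $N$. This is impossible if $A^2\ge4C_3$ and $C_3e^{-2(\eta_+-\eta)N}\le\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tor}]
For $\xi\in\mathcal O$, consider the solution with
\[
y(-\ell_0^2)=\ell_0^\eta\,\Sigma_{\ell_0}^{-1}\iota\xi .
\]
Choose $A$ so large that $|y(-\ell_0^2)|_{\ell_0}\le A\ell_0^\eta$ for all $\xi\in\mathcal O$ and all small $\ell_0$. Take $N$ and $\eps_*$ from Lemma~\ref{l:trap}. Put $\ell_k=e^{-kN}\ell_0$ and $\xi_k=\ell_k^{-\eta}P_{\ell_k}y(-\ell_k^2)$. For small $\ell_0$ the initial perturbation is supported in $B_1$, so $\xi_0=\xi$.

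Let $\mathcal O_k$ be the set of those $\xi\in\mathcal O$ for which the solution exists up to time $-\ell_k^2$ and $\xi_0,\dots,\xi_k\in\mathcal O$. By induction, Lemma~\ref{l:trap}~(b) and \eqref{Sa} show that every $\xi\in\mathcal O_k$ satisfies
\begin{equation}\label{ind}
|y(-\ell_k^2)|_{\ell_k}\le A\ell_k^\eta,\qquad\norm{\phi(-\ell_k^2)}_{L^\infty}\le C\ell_0^\eta+C_N(A+1)\sum_{i<k}\ell_i^\eta\le\eps_* ,
\end{equation}
provided that $\ell_0$ is small, independently of $k$. For such $\xi$, the solution therefore exists up to time $-\ell_{k+1}^2$.

By Lemma~\ref{l:trap}~(a) and continuous dependence on the data,
\[
\mathsf e_k(\xi)=\xi_{k+1}-\mathcal A\xi_k
\]
defines a continuous map $\mathcal O_k\to\mathcal O$. Inductively, each $\mathcal O_k$ is closed. By Tietze's theorem and radial retraction, we extend $\mathsf e_k$ to a continuous map $\mathcal O\to\mathcal O$; if $\mathcal O_k$ is empty, we take $\mathsf e_k=0$. Since $\norm{\mathcal A^{-1}}\le\frac12$, the map
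\[
\xi\mapsto-\sum_{i\ge0}\mathcal A^{-i-1}\mathsf e_i(\xi)
\]
is a continuous self-map of $\mathcal O$. By Brouwer's theorem it has a fixed point $\xi$.

If this fixed point belongs to $\mathcal O_k$, then
\[
\xi_{k+1}=\mathcal A^{k+1}\xi+\sum_{i\le k}\mathcal A^{k-i}\mathsf e_i(\xi)=-\sum_{i>k}\mathcal A^{k-i}\mathsf e_i(\xi)\in\mathcal O ,
\]
so it belongs to $\mathcal O_{k+1}$. Hence it belongs to every $\mathcal O_k$, and the corresponding solution exists on $[-\ell_0^2,0)$. By \eqref{ind} and Lemma~\ref{l:step}, $\varphi$ takes values in $\cK$, and $\ell^{1/2}\norm{y(t)}_1\le C\ell^\eta$ on the whole interval. This is the assertion, with $\zeta=\iota\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} H.~Abels, H.~Garcke, and G.~Gr\"un. Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities. \emph{Math. Models Methods Appl. Sci.}, 22:1150013, 2012.

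\bibitem{AGW} H.~Abels, H.~Garcke, and J.~Wittmann. Local well-posedness for a diffuse interface model for two-phase flows from mixture theory. arXiv:2607.29298, 2026.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation Spaces. An Introduction}. Springer, 1976.

\bibitem{BDL} D.~Bresch, B.~Desjardins, and C.-K. Lin. On some compressible fluid models: Korteweg, lubrication, and shallow water systems. \emph{Comm. Partial Differential Equations}, 28:843--868, 2003.

\bibitem{CGSS} G.~Cao-Labora, J.~G\'omez-Serrano, J.~Shi, and G.~Staffilani. Non-radial implosion for compressible Euler and Navier--Stokes in $\T^3$ and $\R^3$. arXiv:2310.05325, 2023.

\bibitem{DD} R.~Danchin and B.~Desjardins. Existence of solutions for compressible fluid models of Korteweg type. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 18:97--133, 2001.

\bibitem{EN} K.-J. Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

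\bibitem{Gal} G.~P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}. Springer, second edition, 2011.

\bibitem{GLW} H.~Garcke, M.~Lv, and H.~Wu. On a thermodynamically consistent diffuse interface model for incompressible two-phase flows with unmatched densities: Energy equality and Lyapunov stability. arXiv:2603.26020, 2026.

\bibitem{GH} Y.~Gu and X.~Huang. Formation of implosion singularities in 3D compressible Navier--Stokes--Korteweg equations. arXiv:2608.10554, 2026.

\bibitem{HMZ} X.~Huang, W.~Meng, and X.~Zhang. Global regularity of the multi-dimensional compressible Navier--Stokes--Korteweg system with large initial data. arXiv:2602.00455, 2026.

\bibitem{LT} J.~Lowengrub and L.~Truskinovsky. Quasi-incompressible Cahn--Hilliard fluids and topological transitions. \emph{Proc. R. Soc. Lond. A}, 454:2617--2654, 1998.

\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski, and J.~Szeftel. On the implosion of a compressible fluid II: Singularity formation. \emph{Ann. of Math. (2)}, 196:779--889, 2022.

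\bibitem{Moo} C.~Mooney. Finite time blowup for parabolic systems in two dimensions. \emph{Arch. Ration. Mech. Anal.}, 223:1039--1055, 2017.

\bibitem{PSW} J.~Pr\"uss, G.~Simonett, and M.~Wilke. Critical spaces for quasilinear parabolic evolution equations and applications. \emph{J. Differential Equations}, 264:2028--2074, 2018.

\bibitem{SJ} J.~Star\'a and O.~John. Some (new) counterexamples of parabolic systems. \emph{Comment. Math. Univ. Carolin.}, 36:503--510, 1995.

\bibitem{EZS} M.~F.~P. ten Eikelder, K.~G. van der Zee, and D.~Schillinger. Thermodynamically consistent diffuse-interface mixture models of incompressible multicomponent fluids. \emph{J. Fluid Mech.}, 990:A8, 2024.

\bibitem{XC} F.~Xu and M.~Chi. The unique global solvability and optimal time decay rates for a multi-dimensional compressible generic two-fluid model with capillarity effects. arXiv:1912.05169, 2019.

\end{thebibliography}

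\end{document}
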